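\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Four crossing changes show that the exceptional census L-space knot is not braid positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Kegel proved that $o9\_30634$ is the only L-space knot in the SnapPy census that is not braid positive. They list positive braids for the other $631$ knots, and they exclude $o9\_30634$ by applying a theorem of Ito to a machine calculation of its HOMFLY polynomial.

We keep their list and replace the second step with a short argument by hand. Four crossing changes produce the cubic $1+6u+7u^2-u^3$. It has a root greater than $1$, which cannot happen for a braid positive knot.
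\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is an \emph{L-space knot} if some positive surgery on it is an L-space~\cite{OS}, and it is \emph{braid positive} if some positive braid closes to it. The SnapPy census of cusped hyperbolic manifolds with at most $9$ ideal tetrahedra is a natural place to compare the two properties. By work of Dunfield~\cite{Dunfield}, completed by Baker, Kegel and McCoy~\cite{BKM}, it contains the complements of exactly $632$ L-space knots, among them $o9\_30634$. We always give these knots the chirality for which their L-space surgeries are positive.

\begin{theorem}[Baker--Kegel \cite{BK}]\label{thm:main}
Among the L-space knots in the SnapPy census of up to $9$ tetrahedra, exactly one fails to be braid positive, namely $o9\_30634$.
\end{theorem}

The theorem asserts that $631$ positive braids exist and that one does not. Our simplification concerns the second assertion only. The proof of the first is a table of braid words, found and matched with the census by computer. We take this data unchanged from~\cite[Section~1 and Appendix]{BK}, and we have neither shortened nor rerun its verification. It consists of
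\begin{itemize}
\item a positive braid word for each of the $631$ census L-space knots other than $o9\_30634$, and
\item the word $\beta=(\sigma_2\sigma_1\sigma_3\sigma_2)^3\,\sigma_1^{-1}\sigma_2\sigma_1^2\sigma_2\in B_4$ for $o9\_30634$.
\end{itemize}
What remains is to show that no positive braid, on any number of strands, has the same closure as $\beta$.

Baker and Kegel do this by calculating the two-variable HOMFLY polynomial of $\widehat\beta$ in Sage and quoting Ito's theorem~\cite[Theorem~2]{Ito} that, for a braid positive knot, this polynomial has non-negative coefficients after a normalization involving the genus. Ito points out that essentially the same positivity was found by Franks and Williams~\cite[Theorem~2.2]{FW}. The closest later work is that of Himeno~\cite{Himeno}, who applies Ito's theorem to the $z^0$ term of the HOMFLY polynomial and obtains infinitely many hyperbolic L-space knots that are not braid positive. His induction starts at $o9\_30634$, and that case is again calculated in Sage.

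Like Himeno, we use only the $z^0$ term. Let $P$ be the HOMFLY polynomial, with
\begin{equation}\label{eq:homfly}
v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0},\qquad P_{\mathrm{unknot}}=1.
\end{equation}
For an $n$--braid $w$ of exponent sum $e$ whose closure is a knot, put
\begin{equation}\label{eq:gamma}
\Gamma(w)=v^{\,n-1-e}\,P_{\widehat w}(v,0),\qquad u=1-v^2.
\end{equation}
The permutation of $w$ is an $n$--cycle, so $n-1-e$ is even. Since $P_{\widehat w}\in\Z[v^{\pm2},z^2]$, we may regard $\Gamma(w)$ as a function of $u$. In these terms the skein relation has no signs and no linking numbers, and the proof runs as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed words settle every knot but $\widehat\beta$. By Proposition~\ref{prop:cubic} below,
\[\Gamma(\beta)=1+6u+7u^2-u^3.\]
This equals $13$ at $u=1$ and is negative for large $u$, so it has a root $u>1$. In other words, $P_{\widehat\beta}(v,0)$ vanishes at a negative value of $v^2$. The same holds for the mirror image, since mirroring replaces $v^2$ by $v^{-2}$.

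For a positive braid $w$ closing to a knot, Proposition~\ref{prop:positive} gives $\Gamma(w)\geq1$ whenever $u>1$. Thus $P_{\widehat w}(v,0)$ vanishes at no negative value of $v^2$, and $\widehat w$ is neither $\widehat\beta$ nor its mirror image.
\end{proof}

In Section~\ref{sec:positive} we prove the positivity of $\Gamma$. The principle is that of Franks--Williams and Ito, but at $z=0$ the induction involves only knots, and neither the genus nor the number of split factors enters. Section~\ref{sec:cubic} contains the new step. We remove the three squares $\sigma_2^2$ that are visible in the cyclic word $\beta$ and switch its negative crossing. The resulting knot, and every component of the four smoothings, is a connected sum of $2$--strand torus knots, so there is nothing further to resolve.

Beyond the census data, we use only the existence of $P$ and its basic properties~\cite{LM}: for knots $K$ and $K'$ one has $P_K\in\Z[v^{\pm2},z^2]$, the mirror image of $K$ has polynomial $P_K(v^{-1},z)$, and
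\begin{equation}\label{eq:sums}
P_{K\#K'}=P_KP_{K'},\qquad zP_{K\sqcup K'}=(v^{-1}-v)P_KP_{K'}.
\end{equation}

\section{A polynomial that is positive on positive braids}\label{sec:positive}

\begin{proposition}\label{prop:positive}
If a positive braid $w$ closes to a knot, then $\Gamma(w)$ is a polynomial in $u$ with non-negative coefficients and constant term $1$.
\end{proposition}

\begin{proof}
We use Lemmas~\ref{lem:skein} and~\ref{lem:square} below and induct on the length of $w\in B_n$. If $n=1$, then $\Gamma(w)=1$. Otherwise every word for $w$ contains $\sigma_{n-1}$, because $\widehat w$ is connected. Lemma~\ref{lem:square} leaves two cases.

If a positive word for $w$ contains $\sigma_{n-1}$ exactly once, destabilize it. This shortens the word and changes neither the knot nor $n-e$, so it does not change $\Gamma$.

If $w=x\sigma_i^2y$ with $x$ and $y$ positive, then Lemma~\ref{lem:skein}, applied to the smoothing $s=x\sigma_iy$, gives
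\[\Gamma(w)=\Gamma(xy)+u\,\Gamma(s')\Gamma(s'').\]
The three braids on the right are positive, close to knots, and are shorter than $w$.
\end{proof}

Both lemmas are known, and we include their short proofs. The first is the Lickorish--Millett formula~\cite{LM} for the lowest term of $P$, written in the normalization~\eqref{eq:gamma}.

\begin{lemma}\label{lem:skein}
Suppose that $x\sigma_iy\in B_n$ closes to a knot, so that the smoothing $s=xy$ closes to a link of two components. Let $s'$ and $s''$ be the braids formed by the strands of these components. Then
\[\Gamma(x\sigma_iy)=\Gamma(x\sigma_i^{-1}y)+u\,\Gamma(s')\Gamma(s'').\]
\end{lemma}

\begin{proof}
Write $p_K=P_K(v,0)$ for a knot $K$. Let $L=K'\cup K''$ be a link of two components with linking number $\lambda$. Smoothing a crossing between $K'$ and $K''$ gives a knot, so by~\eqref{eq:homfly} switching that crossing does not change the value of $v^{-2\lambda}zP_L$ at $z=0$. Such switches turn $L$ into $K'\sqcup K''$. Hence~\eqref{eq:sums} gives
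\[(zP_L)\big|_{z=0}=u\,v^{2\lambda-1}p_{K'}p_{K''}.\]
Now take $L=\widehat s$, and let $K_\pm$ be the closure of $x\sigma_i^{\pm1}y$. At $z=0$, the relation~\eqref{eq:homfly} becomes
\[v^{-1}p_{K_+}-v\,p_{K_-}=u\,v^{2\lambda-1}p_{K'}p_{K''}.\]
The numbers of strands and the exponent sums of $s,s',s''$ satisfy $n=n'+n''$ and $e=e'+e''+2\lambda$. Multiplying by $v^{n-1-e}$ therefore gives the claim.
\end{proof}

The second lemma goes back at least to Van Buskirk~\cite[Lemma~2]{vB}; see also~\cite{Ito}. We prove it by the induction familiar from Hecke algebras~\cite{Jones}.

\begin{lemma}\label{lem:square}
Every positive braid in $B_n$, $n\geq2$, is represented by a positive word that contains some $\sigma_i^2$ or contains $\sigma_{n-1}$ at most once.
\end{lemma}

\begin{proof}
This is clear for $n=2$. For $n>2$, choose a positive word with as few letters $\sigma_{n-1}$ as possible. If there are at least two, it has a subword $\sigma_{n-1}x\sigma_{n-1}$ with $x$ a positive word in $B_{n-1}$. By induction we may assume that $x$ contains a square, in which case we are done, or that it contains $\sigma_{n-2}$ at most once.

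If $\sigma_{n-2}$ does not occur in $x$, the subword equals $x\sigma_{n-1}^2$. If it occurs once, then $x=x_1\sigma_{n-2}x_2$, where $x_1$ and $x_2$ commute with $\sigma_{n-1}$. The subword then equals $x_1\sigma_{n-2}\sigma_{n-1}\sigma_{n-2}x_2$, contrary to our choice.
\end{proof}

\section{Four crossing changes on $o9\_30634$}\label{sec:cubic}

\begin{proposition}\label{prop:cubic}
$\Gamma(\beta)=1+6u+7u^2-u^3$.
\end{proposition}

\begin{proof}
In $B_2$ we have $\Gamma(\sigma_1)=1$, and Lemma~\ref{lem:skein} gives $\Gamma(\sigma_1^{2k+1})=\Gamma(\sigma_1^{2k-1})+u$. So $\Gamma(\sigma_1^{2k+1})=1+ku$. More generally, suppose that $w\in B_n$ is conjugate to the product of $\sigma_1^{2k_1+1},\dots,\sigma_{n-1}^{2k_{n-1}+1}$ in some order. Then $\widehat w$ is the connected sum of the torus knots $T(2,2k_i+1)$, and $n-1-e=-2\sum k_i$. By~\eqref{eq:sums},
\begin{equation}\label{eq:product}
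\Gamma(w)=(1+k_1u)\cdots(1+k_{n-1}u).
\end{equation}

Write $a,b,c$ for $\sigma_1,\sigma_2,\sigma_3$, and put $t=ba^{-1}ba^2$. Moving the last letter of $\beta$ to the front gives the conjugate $w_0=(b^2ac)^3\,t$. We change one crossing in each underlined block to pass to the next line, using $ac=ca$. The corresponding smoothing is on the right.
\begin{align*}
w_0&=b^2ac\,b^2ac\,\underline{b^2}\,ac\,t & s_0&=b^2ac\,b^2ac\,b\,ac\,t\\
w_1&=b^2ac\,\underline{b^2}\,a^2c^2\,t & s_1&=b^2ac\,b\,a^2c^2\,t\\
w_2&=\underline{b^2}\,a^3c^3\,t & s_2&=b\,a^3c^3\,t\\
w_3&=a^3c^3\,b\,\underline{a^{-1}}\,ba^2 & s_3&=a^3c^3\,b^2a^2\\
w_4&=a^3c^3\,bab\,a^2
\end{align*}
Since $bab=aba$, the braid $w_4$ is conjugate to $a^7c^3b$. Thus $\Gamma(w_4)=(1+3u)(1+u)$ by~\eqref{eq:product}.

In each of $s_0,s_1,s_2$ one component is a single strand, for which $\Gamma=1$. Reading from left to right, this strand starts and ends in position $3$, $1$ and $3$, respectively. In the table below, the crossings in which it takes part are in brackets. To obtain the braid of the other component, erase the bracketed letters and lower the index of each remaining $\sigma_j$ by one if the single strand is at that moment in a position less than $j$. The middle column records this position along each unbracketed stretch.
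\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lcl}
\toprule
\text{smoothing} & \text{positions} & \text{other component}\\
\midrule
s_0=[b^2]\;a\;[c]\;b^2a\;[cba]\;cb\;[a^{-1}b]\;a^2 & \quad 3,4,1,3\quad & a\cdot b^2a\cdot ba\cdot a^2=a^2ba^5\\
s_1=b^2\;[a]\;c\;[b]\;a^2\;[c^2ba^{-1}]\;b\;[a^2] & 1,2,3,1 & a^2\cdot b\cdot a^2\cdot a=a^2ba^3\\
s_2=[ba^3]\;c^3b\;[a^{-1}b]\;a^2 & 1,3 & b^3a\cdot a^2=b^3a^3\\
\bottomrule
\end{array}
\]
The first row uses $b^2ab=aba^2$. These $3$--braids are conjugate to $a^7b$, $a^5b$ and $a^3b^3$, so by~\eqref{eq:product} their values of $\Gamma$ are $1+3u$, $1+2u$ and $(1+u)^2$.

In $s_3$, the first two strands form one component and the last two form the other. They cross each other only in $b^2$. Their braids are $\sigma_1^5$ and $\sigma_1^3$, which contribute $(1+2u)(1+u)$.

The first three changes go from a positive to a negative crossing, and the fourth goes the other way. Four applications of Lemma~\ref{lem:skein} now give
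\begin{align*}
\Gamma(\beta)&=(1+3u)(1+u)+u\Big((1+3u)+(1+2u)+(1+u)^2-(1+2u)(1+u)\Big)\\
&=(1+4u+3u^2)+u\,(2+4u-u^2)\\
&=1+6u+7u^2-u^3.\qedhere
\end{align*}
\end{proof}

\begin{rem}
Ito's variable is $\alpha=-v^2=u-1$. In this variable the cubic is $13+17\alpha+4\alpha^2-\alpha^3$, which agrees with the first column of the coefficient matrix calculated by computer in~\cite{BK}.
\end{rem}

\begin{rem}
Baker and Kegel ask whether the closures of $(bacb)^{2n+1}a^{-1}ba^2b$ are braid positive for $n\geq2$. The argument here does not decide this. They found that Ito's condition holds for $2\leq n\leq10$, so for those knots $\Gamma$ has no root $u>1$.
\end{rem}

\end{document}
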